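\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Minimal sets of observables]{Minimal sets of observables in the crystallographic phase problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buhler and Reichstein proved that the diffraction intensities of a crystal with $n$ equal atoms per cell generate its field of invariants. In dimension $m$ their generating sets have about $mn^2/2$ elements, with indices of order $n^2$. We show that $m(n-1)+1$ explicit intensities suffice, that the atoms need not be equal, and that this number is optimal if $m\ge2$ or $n\ge4$. In dimension one the first $n$ intensities generate, which answers a question left open in their paper. We also prove that essentially any $(m+1)n$ intensities generate, up to an error term that counts indices on a hyperplane. Hence indices of size $O(n^{1/m})$ suffice, and this order is optimal as well.
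\end{abstract}

\maketitle

\section{Introduction}\label{sect.intro}

Consider an $m$-dimensional crystal whose cell contains $n$ point atoms, with fractional coordinates ${\bf r}_1,\dots,{\bf r}_n$ and known scattering amplitudes $a_1,\dots,a_n>0$. A diffraction experiment records the intensities $|E_v|^2$ of the structure factors
\[ E_v=\sum_{j=1}^n a_j\exp(2\pi i\,v\cdot{\bf r}_j),\qquad v\in\bZ^m, \]
but not their phases. Only finitely many $v$ are accessible, and their size is limited by the resolution of the experiment. We ask how many intensities, and what resolution, are needed to determine the phases.

We use the algebraic formulation of Buhler and Reichstein \cite{BR}. Throughout, $n\ge3$ and $k$ is a field containing $\bQ(a_1,\dots,a_n)$. For equal atoms we take $a_j=1$, so $k$ is any field of characteristic zero. Replace the exponentials of the coordinates of ${\bf r}_j$ by independent variables $x_j=(x_{1j},\dots,x_{mj})$, write $x_j^v=\prod_h x_{hj}^{v_h}$, and put
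\[ p_v=\sum_{j=1}^n a_jx_j^v,\qquad q_v=p_vp_{-v}. \]
The intensity $|E_v|^2$ becomes the \emph{observable} $q_v$. Since $q_{-v}=q_v$ and $q_0$ is constant, it is enough to consider \emph{positive} $v$, that is, those whose first nonzero coordinate is positive.

The rational functions that are independent of the choice of origin form the field
\[ L=k(x_{hi}/x_{hj}: 1\le h\le m,\ 1\le i,j\le n), \]
of transcendence degree $m(n-1)$. Let $\Sigma$ be the group of permutations of the atoms that preserve the amplitudes, and let $\tau$ invert all the variables. The group $G=\Sigma\times\{1,\tau\}$ acts faithfully on $L$. The fixed field $L^G$ contains the observables. It also contains the real parts of the structure invariants $E_{v}E_{w}E_{-v-w}$ and of their higher analogues, from which the cosines of the corresponding phases are read off.

Answering a question of Hauptman, Buhler and Reichstein showed that for equal atoms the observables generate $L^G$. For $m=1$ they used $q_1,\dots,q_{n(n-1)/2}$, and for larger $m$ a set of $mn(n-1)/2+1$ observables \cite[Theorems 2.1 and 5.1]{BR}. They found by computation that $q_1,\dots,q_4$ suffice when $n=4$, and left open whether any generator can be omitted when $n\ge5$ \cite[end of Section 4]{BR}.

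The quadratic count arises because their proof first recovers all $n(n-1)$ ratios $x_i/x_j$. The uniqueness theorems based on Prony's method \cite{BP,BRe} proceed in the same way. They allow unknown amplitudes, and they too use quadratically many intensities. At the other extreme, Al-Asadi, Chudin, Leggas and Tsodikov \cite{ACT,ALT} studied the ambiguity that remains when there are only as many intensities as unknowns. Work on sparse signals on a finite grid, such as \cite{BE,ZZ}, assumes that the entire power spectrum is known. We know of no earlier generation theorem for all $n$ with a subquadratic number of observables.

Our first result finds the exact number. Let $e_1,\dots,e_m$ be the standard basis of $\bZ^m$.

\begin{thm}\label{thm.A}
Let $a_1,\dots,a_n$ be arbitrary positive amplitudes.

(a) If $m=1$, then $L^G=k(q_1,\dots,q_n)$. More generally, $L^G=k(q_{s+1},\dots,q_{s+n})$ for every $s\ge0$.

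(b) If $m\ge2$, then $L^G$ is generated by the $m(n-1)+1$ observables $q_{e_1+\dots+e_m}$ and $q_{re_h}$, where $1\le r\le n-1$ and $1\le h\le m$.

(c) If $m\ge2$ or $n\ge4$, then no set of $m(n-1)$ or fewer observables generates $L^G$.
\end{thm}

The restriction in (c) is needed, since $q_1,q_2$ generate for three equal atoms on a line \cite[Corollary 4.3]{BR}. Part (a) is a multiplicative counterpart of results on generating the field of symmetric functions by power sums; see \cite{DZ}.

The indices in (b) lie along the axes and are as large as $n-1$, whereas an experiment supplies the indices in a ball, often with gaps. Our second result applies to such data.

\begin{thm}\label{thm.B}
Let $S$ be a finite set of positive vectors that generates the group $\bZ^m$. Suppose that no affine hyperplane contains more than $\kappa$ points of $S$, and that
\[ |S|\ge(m+1)(n+m^2+2\kappa). \]
Then $L^G=k(q_v:v\in S)$.
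\end{thm}

For $m=1$ we may take $\kappa=1$, so any $2n+6$ observables whose positive indices have greatest common divisor $1$ generate.

\begin{cor}\label{cor.C}
Let $\cB\subset\bR^m$ be a convex body symmetric about $0$, and let $R_n$ be the infimum of those $R$ for which the $q_v$ with $v\in R\cB\cap\bZ^m$ generate $L^G$. There is a constant $C$, depending only on $\cB$, such that
\[ \Bigl(\frac{2mn}{\vol\cB}\Bigr)^{1/m}-C\ \le\ R_n\ \le\ \Bigl(\frac{2(m+1)n}{\vol\cB}\Bigr)^{1/m}+C . \]
\end{cor}

For $m=3$ the two bounds differ asymptotically by the factor $(4/3)^{1/3}\approx1.10$. We do not know which constant between them is the true one.

\begin{example}
Let $m=3$ and $n=100$. The generating set of \cite[Theorem 5.1]{BR} has $14851$ elements, with indices up to $4950$. Theorem~\ref{thm.A} needs $298$ observables. Theorem~\ref{thm.B}, with $|S|=3429$ and $\kappa=19^2$, shows that indices in $[-9,9]^3$ also suffice.
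\end{example}

When a set of observables generates $L^G$, every structure outside a set of measure zero is determined by those intensities, up to origin, inversion and relabelling of equal atoms. Our proofs do not give an efficient method for finding it.

Section~\ref{sect.infinity} sets up the degeneration on which Theorems~\ref{thm.A}(a) and~\ref{thm.B} rest. The three parts of Theorem~\ref{thm.A} are proved in Sections~\ref{sect.one}, \ref{sect.more} and~\ref{sect.lower}, and Theorem~\ref{thm.B} in Section~\ref{sect.any}. We borrow three ideas. Comparing tangent spaces at two points of a generic fibre is familiar from secant varieties and from rigidity theory \cite{Co}. The use of degree modulo $2$ in Section~\ref{sect.lower} follows \cite{GHT}. Lemma~\ref{lem.interp} adapts the stationarity argument of \AA dlandsvik, Nenashev, and Blomenhofer and Casarotti; see \cite[Section 3]{BC}.

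\section{Sending one atom to infinity}\label{sect.infinity}

The $q_v$ with $v\in S$ generate $L^G$ exactly when $[L:k(q_v:v\in S)]=|G|$. This degree is unchanged by extension of $k$. Comparing both $k$ and $\bC$ with $\bQ(a_1,\dots,a_n)$, we may therefore assume from now on that $k=\bC$.

A \emph{configuration} over a field $K\supset\bC$ is a tuple $y=(y_1,\dots,y_n)$ of points of $(K^*)^m$. A \emph{translation} multiplies all the $y_j$ by the same point. Two configurations are \emph{equivalent} if they differ by a translation and an element of $G$.

\begin{lem}\label{lem.crit}
Suppose that $L$ is algebraic over $F=\bC(q_v:v\in S)$. Let $x$ be a configuration over an algebraically closed field $K$, with the $x_{hi}/x_{hn}$, $i<n$, algebraically independent over $\bC$. If every configuration $y$ over $K$ with
\begin{equation}\label{e.same}
q_v(y)=q_v(x)\qquad(v\in S)
\end{equation}
is equivalent to $x$, then $F=L^G$.
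\end{lem}

\begin{proof}
Evaluation at $x$ embeds $F$ in $K$. Each of the $[L:F]$ extensions of this embedding to $L$ is evaluation at some $y$ satisfying \eqref{e.same}. Hence $[L:F]\le|G|$, while $F\subset L^G$.
\end{proof}

Fix a finite set $S$ of positive vectors, and an integral linear form $\ell(v)=\sum\ell_hv_h$ that is positive on $S$. Let $\xi_1,\dots,\xi_{n-1}$ be points whose $m(n-1)$ coordinates $\xi_{hi}$ are independent variables, and let $\Omega$ be the algebraic closure of $\bC(\xi)$. Let $K$ be the field of Puiseux series in $t^{-1}$ over $\Omega$, which is algebraically closed. We write $\deg f$ for the largest exponent of $t$ in $f$ and put $\cO=\{f:\deg f\le0\}$. The \emph{residue} $\bar f\in\Omega$ of $f\in\cO$ is its constant term.

We will apply Lemma~\ref{lem.crit} to the configuration
\[ x_{hi}=t^{\ell_h}\xi_{hi}\quad(i<n),\qquad x_{hn}=1 . \]
For $v\in S$, the series $q_v(x)$ has degree $\ell(v)$ and leading coefficient
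\[ u_v=\sum_{i<n}c_i\xi_i^v,\qquad\text{where } c_i=a_ia_n . \]
For the rest of this section we assume:
\begin{equation}\tag{H}
\text{the $m(n-1)$ functions $v\mapsto v_h\xi_i^v$ on $S$ are linearly independent over $\Omega$.}
\end{equation}
Let $\cE$ be their span. By the Jacobian criterion, (H) says that the $u_v$ generate a field of transcendence degree $m(n-1)$. The same then holds for the $q_v$, so $L$ is algebraic over $F$.

We record two facts about Vandermonde matrices.
\begin{itemize}
\item[(V1)] For any $n-1$ distinct vectors $v$, we have $\det(\xi_i^v)\ne0$, because the monomials in its expansion are distinct. In particular, (H) holds if $m=1$ and $|S|\ge n-1$.
\item[(V2)] If $z_1,\dots,z_b$ are not all zero and $\beta_1,\dots,\beta_b>0$, then $\sum\beta_iz_i^r$ cannot vanish for $b$ consecutive positive integers $r$. To see this, merge equal $z_i$ and discard those that are zero.
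\end{itemize}

Now let $y$ be any configuration over $K$ satisfying \eqref{e.same}. We abbreviate $p_v(y)$ to $p_v$, so that
\begin{equation}\label{e.deg}
\deg p_v+\deg p_{-v}=\ell(v)\qquad(v\in S).
\end{equation}
The difficulty is that the coordinates of $y$ might be much farther apart than those of $x$, with leading terms cancelling in the sums $p_v$. We control this through tangent spaces. Put $S^\pm=S\cup-S$, and let $\cV$ be the $K$-span of the $mn$ functions
\[ v\mapsto v_h\,y_j^v/p_v\qquad(v\in S^\pm). \]
For a function $f$ on $S^\pm$, define $f^+$ on $S$ by $f^+(v)=f(v)+f(-v)$.

\begin{lem}\label{lem.tan}
(a) We have $\dim\cV=mn$. The space $\{f^+:f\in\cV\}$ is spanned by functions $g_{hi}\colon S\to\cO$, for $1\le h\le m$ and $i<n$, with $\bar g_{hi}(v)=c_iv_h\xi_i^v/u_v$.

(b) If $f\in\cV$ takes values in $\cO$, then $v\mapsto u_v\bar f^{\,+}(v)$ lies in $\cE$. If moreover $\bar f^{\,+}=0$, then $\bar f$ is the restriction to $S^\pm$ of a linear form.
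\end{lem}

\begin{proof}
Extend $D_{hi}=\xi_{hi}\,\partial/\partial\xi_{hi}$ to $\Omega$, and then coefficientwise to $K$. The function $f_{hi}(v)=D_{hi}p_v/p_v$ takes values in $\cO$, and it lies in $\cV$ by the chain rule. By \eqref{e.same},
\[ g_{hi}(v):=f_{hi}^+(v)=D_{hi}q_v(x)/q_v(x), \]
which has residue $D_{hi}u_v/u_v=c_iv_h\xi_i^v/u_v$. The space $\cV$ also contains the $m$ functions $v_h=\sum_ja_jv_hy_j^v/p_v$, which are killed by $f\mapsto f^+$.

By (H), the $\bar g_{hi}$ are linearly independent, and so are the functions $v_h$. Hence the $mn$ functions $f_{hi}$ and $v_h$ have linearly independent residues. They therefore form a basis of $\cV$, and every $\cO$-valued element of $\cV$ is an $\cO$-linear combination of them. Both parts follow.
\end{proof}

Call $y$ \emph{split} if, after a translation, there is a partition $\{1,\dots,n\}=J\sqcup J'$ into nonempty sets such that
\[ \deg y_{hj}=\ell_h\quad(j\in J),\qquad\deg y_{hl}=0\quad(l\in J') \]
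for all $h$. In that case let $\eta_j$ and $\zeta_l$ be the vectors of leading coefficients of $y_j$ and $y_l^{-1}$. The coefficient of $t^{\ell(v)}$ in \eqref{e.same} gives
\begin{equation}\label{e.AB}
u_v=A_vB_v\quad(v\in S),\qquad A_v=\sum_{j\in J}a_j\eta_j^v,\quad B_v=\sum_{l\in J'}a_l\zeta_l^v .
\end{equation}
Call a split $y$ \emph{matched} if there is a bijection $i\mapsto(j,l)$ from $\{1,\dots,n-1\}$ onto $J\times J'$ under which $\xi_i=\eta_j\zeta_l$ and $c_i=a_ja_l$.

\begin{lem}\label{lem.match}
If $y$ is split and matched, then $y$ is equivalent to $x$.
\end{lem}

\begin{proof}
Since $|J||J'|=|J|+|J'|-1$, one of the two sets has a single element. Inversion followed by a translation exchanges their roles, so we may assume $J'=\{l\}$. Multiplying the equations $a_ia_n=a_ja_l$ together gives $a_n^{n-2}=a_l^{n-2}$. Thus $a_l=a_n$, and $a_i=a_j$ for corresponding indices. After applying an element of $\Sigma$ and a translation, we have $y_n=x_n$ and
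\[ y_{hi}=x_{hi}(1+\epsilon_{hi}),\qquad\deg\epsilon_{hi}<0\qquad(i<n). \]
Suppose the $\epsilon_{hi}$ are not all zero. Let $-e$ be their largest degree, and let $\epsilon^0_{hi}$ be the coefficient of $t^{-e}$ in $\epsilon_{hi}$. The coefficient of $t^{\ell(v)-e}$ in $q_v(y)-q_v(x)$ is $\sum_{h,i}c_i\epsilon^0_{hi}v_h\xi_i^v$. It vanishes for all $v\in S$, contradicting (H).
\end{proof}

It thus suffices to show that every solution $y$ of \eqref{e.same} is split and matched. For the second task we use the following normalization. Replace $\eta_j,\zeta_l$ by $\lambda\eta_j,\lambda^{-1}\zeta_l$, where the coordinates of $\lambda$ are new variables over $\Omega$. This does not change the products $\eta_j\zeta_l$, which generate a field containing the $u_v$ and hence of transcendence degree $m(n-1)$. So we may assume that
\begin{equation}\label{e.generic}
\text{the $mn$ coordinates of the $\eta_j$ and $\zeta_l$ are algebraically independent.}
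\end{equation}
The $\xi_{hi}$ are algebraic over $\bC(u_v:v\in S)$, so they lie in the algebraic closure $\Omega'$ of $\bC(\eta,\zeta)$. Partial derivatives with respect to the coordinates of $\eta$ and $\zeta$ extend uniquely to $\Omega'$.

\section{One set of variables}\label{sect.one}

In this section we prove Theorem~\ref{thm.A}(a). Let $m=1$, $S=\{s+1,\dots,s+n\}$ and $\ell(r)=r$. Hypothesis (H) holds by (V1). Let $y$ be a solution of \eqref{e.same}.

\begin{lem}\label{lem.split1}
The configuration $y$ is split.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.tan}(a), the $y_j$ are distinct, and the $f^+$ with $f\in\cV$ are spanned by the rows of an $(n-1)\times n$ matrix over $\cO$. By (V1), all maximal minors of this matrix have nonzero residue. Cramer's rule then gives elements $\mu_r\in K$ of degree exactly $0$ such that $\sum_{r\in S}\mu_rf^+(r)=0$ for all $f\in\cV$. This means that every $y_j$ is a root of
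\[ H(z)=\sum_{r\in S}r\mu_r\Bigl(\frac{z^r}{p_r}-\frac{z^{-r}}{p_{-r}}\Bigr). \]

Let $\omega$ and $\omega'$ be the largest and smallest of the numbers $\deg y_j$, attained on the index sets $J$ and $J'$. Replacing $y$ by $y^{-1}$ if necessary, we may assume $|J|\ge|J'|=:b$. For $r\in S$, measure the cancellation in $p_{r}$ and $p_{-r}$ by
\[ \phi(r)=r\omega-\deg p_r\ge0,\qquad\psi(r)=-r\omega'-\deg p_{-r}\ge0 . \]
By \eqref{e.deg}, $\phi(r)+\psi(r)=r\delta$, where $\delta=\omega-\omega'-1$. In particular $\delta\ge0$.

Suppose $\delta>0$. By (V2), there is an $r_0$ among the $b$ largest elements of $S$ with $\psi(r_0)=0$. For $r<r_0$ we have
\[ \phi(r)\le r\delta<r_0\delta=\phi(r_0). \]
So the maximum $\Phi$ of $\phi$ is positive and is attained only among the $b$ largest elements of $S$.

In $H(t^\omega z)$, the coefficient of $z^r$ has degree $\phi(r)$, and that of $z^{-r}$ has degree $-r-\phi(r)<0$. Hence $t^{-\Phi}H(t^\omega z)$ has coefficients in $\cO$, and its residue is a nonzero polynomial whose exponents lie among $b$ consecutive integers. This residue has at most $b-1$ nonzero roots, counted with multiplicity. By Gauss's lemma, $H$ has at most $b-1$ roots of degree $\omega$. But the $y_j$ with $j\in J$ are at least $b$ such roots, a contradiction.

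Thus $\delta=0$, and after a translation $\omega=1$ and $\omega'=0$. Formula \eqref{e.AB} now holds for the disjoint sets $J$ and $J'$. Its right side lies in a field of transcendence degree at most $|J|+|J'|-1$, while the $u_r$ have transcendence degree $n-1$. Therefore $|J|+|J'|=n$.
\end{proof}

\begin{lem}\label{lem.match1}
The configuration $y$ is matched.
\end{lem}

\begin{proof}
Assume \eqref{e.generic}. Put $N=s+n$ and
\[ P(z)=z^{s+1}\prod_{i<n}(z-\xi_i)=\sum_{r\in S}\pi_rz^r,\qquad\pi_N=1 . \]
Every $\bC$-derivation $\partial$ of $\Omega'$ satisfies
\[ \sum_{r\in S}\frac{\pi_r}{r}\,\partial u_r=\sum_{i<n}c_iP(\xi_i)\frac{\partial\xi_i}{\xi_i}=0 . \]
Differentiating \eqref{e.AB} with respect to $\eta_j$ and $\zeta_l$, we obtain
\begin{equation}\label{e.pi}
\sum_{r\in S}\pi_r\eta_j^rB_r=0\quad(j\in J),\qquad\sum_{r\in S}\pi_rA_r\zeta_l^r=0\quad(l\in J').
\end{equation}
If $J=\{j\}$, the second group of equations says that the $n-1$ distinct elements $\eta_j\zeta_l$ are roots of $P$. So they are the $\xi_i$, and \eqref{e.AB} together with (V1) shows that the coefficients $a_ja_l$ and $c_i$ agree. The case $|J'|=1$ is symmetric. It remains to derive a contradiction when $|J|,|J'|\ge2$.

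\smallskip
\emph{Step 1: the $\pi_r$ are polynomials in $\eta,\zeta$.} Up to nonzero row and column factors, the matrix of the linear system \eqref{e.pi} is the Jacobian matrix of the $u_r$, which has rank $n-1$. The solution with $\pi_N=1$ is therefore unique, and so it is rational in $\eta,\zeta$. Uniqueness also shows that $\pi_r$ is homogeneous of degree $N-r$ in $\eta$, and likewise in $\zeta$.

By (V2), the homogeneous polynomials $u_r(\xi)$ have no common zero other than $0$. Hence the $\xi_i$ are integral over $\bC[u_r:r\in S]\subset\bC[\eta,\zeta]$. The $\pi_r$ are thus both rational and integral, so they are polynomials.

\smallskip
\emph{Step 2: if $d$ of the variables are set to zero, leaving at least one $\eta_j$ and one $\zeta_l$, then $\pi_{s+1},\dots,\pi_{s+d}$ vanish.} We use induction on $d$. Suppose $d-1$ variables have been set to zero, and that the next one is $\eta_j$; the case of $\zeta_l$ is symmetric. The equation for $j$ in \eqref{e.pi} now starts with the term $r=s+d$. Divide it by $\eta_j^{s+d}$ and set $\eta_j=0$. This gives $\pi_{s+d}B_{s+d}=0$, and $B_{s+d}\ne0$.

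\smallskip
\emph{Step 3: two specializations.} First keep only one $\eta_j$ and one $\zeta_l$. Then $P=z^N+\pi_{N-1}z^{N-1}$, and \eqref{e.pi} gives $\pi_{N-1}=-\eta_j\zeta_l$. Since $\pi_{N-1}$ is bilinear, it follows that, before specialization,
\[ \pi_{N-1}=-\Bigl(\sum_{j\in J}\eta_j\Bigr)\Bigl(\sum_{l\in J'}\zeta_l\Bigr). \]
Next set two of the $\eta_j$ equal to independent variables $\alpha,\beta$, two of the $\zeta_l$ equal to $1$, and all other variables equal to $0$. Then $B_r$ is a positive constant independent of $r$, and $P$ is $z^{N-3}$ times a monic cubic. By \eqref{e.pi} the cubic has the roots $\alpha$ and $\beta$. Its roots add up to $2(\alpha+\beta)$, so the third is $\alpha+\beta$.

By integrality, this specialization extends to $\bC[\eta,\zeta,\xi]$. It sends three of the $\xi_i$ to $\alpha$, $\beta$, $\alpha+\beta$, and the rest to $0$. The equation $u_N=A_NB_N$ now makes $(\alpha+\beta)^N$ a linear combination of $\alpha^N$ and $\beta^N$ with constant coefficients. This is impossible, as $N\ge2$.
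\end{proof}

Theorem~\ref{thm.A}(a) follows from these two lemmas and Lemmas~\ref{lem.crit} and~\ref{lem.match}.

\section{More sets of variables}\label{sect.more}

We now prove Theorem~\ref{thm.A}(b). Let $m\ge2$, and let $S$ be the set of indices in the statement. By (V1) and the remark following (H), the observables $q_1,\dots,q_{n-1}$ in one set of variables are algebraically independent. Hence $L$ is algebraic over $\bC(q_v:v\in S)$. Let $x$ and $K$ be as in Lemma~\ref{lem.crit}, and let $y$ satisfy \eqref{e.same}.

Let $K_h$ be the algebraic closure in $K$ of the field generated by the ratios $x_{hi}/x_{hj}$. The equations $q_{re_h}(y)=q_{re_h}(x)$ show that the $y_{hi}/y_{hn}$, $i<n$, lie in $K_h$ and are algebraically independent. In particular, for each $h$ the $n(n-1)$ ratios $y_{hi}/y_{hj}$, $i\ne j$, are linearly independent over $\bC$.

The fields $K_1,\dots,K_m$ are algebraically independent over the algebraically closed field $\bC$, so they are linearly disjoint over it. The equation for $q_{e_1+\dots+e_m}$ is therefore an identity in $K_1\otimes_\bC\dots\otimes_\bC K_m$:
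\begin{equation}\label{e.tensor}
\sum_{i\ne j}a_ia_j\,\frac{y_{1i}}{y_{1j}}\otimes\dots\otimes\frac{y_{mi}}{y_{mj}}
=\sum_{i\ne j}a_ia_j\,\frac{x_{1i}}{x_{1j}}\otimes\dots\otimes\frac{x_{mi}}{x_{mj}} .
\end{equation}
Fix $h$, and contract both sides with all linear functionals on the tensor product of the other factors. By linear independence, we find that the $y_{hi}/y_{hj}$ span the same $\bC$-vector space as the $x_{hi}/x_{hj}$. So each $y_{hi}/y_{hj}$ is a Laurent polynomial in $x$ whose inverse is also a Laurent polynomial. Hence
\[ y_{hi}/y_{hj}=\gamma\, x_{hi'}/x_{hj'}, \]
where $\gamma\in\bC^*$ may depend on $h,i,j$, and $\rho_h\colon(i,j)\mapsto(i',j')$ permutes the ordered pairs of distinct indices. Comparing coefficients in $q_{e_h}$ and $q_{2e_h}$ gives $a_ia_j\gamma=a_{i'}a_{j'}=a_ia_j\gamma^2$. Thus
\begin{equation}\label{e.weights}
\gamma=1,\qquad a_{i'}a_{j'}=a_ia_j .
\end{equation}
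Comparing terms in \eqref{e.tensor} now shows that $\rho_1=\dots=\rho_m$.

The last step is a short form of \cite[Lemma 2.2]{BR}. Write $y_i/y_n=x_{\alpha(i)}/x_{\beta(i)}$ for $i<n$. The quotient of two of these is again a ratio of two points of $x$. So any two of the distinct pairs $(\alpha(i),\beta(i))$ agree in one entry. It follows that all of them agree in the same entry, and after inverting $y$ we may assume it is the second. Then $y_i/y_n=x_{\sigma(i)}/x_{\sigma(n)}$ for a permutation $\sigma$. By \eqref{e.weights}, $a_{\sigma(i)}a_{\sigma(j)}=a_ia_j$ for all $i\ne j$. Since $n\ge3$ and the amplitudes are positive, $\sigma\in\Sigma$. So $y$ is equivalent to $x$, and Lemma~\ref{lem.crit} completes the proof. \qed

\section{Lower bounds}\label{sect.lower}

A generating set has at least $m(n-1)$ elements, by transcendence degree. The following two propositions exclude equality, and so prove Theorem~\ref{thm.A}(c).

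\begin{prop}
If $m=1$ and $n\ge4$, then no $n-1$ observables generate $L^G$.
\end{prop}

\begin{proof}
Let $S$ consist of $n-1$ positive integers. Take a partition $J\sqcup J'$ of $\{1,\dots,n\}$ into nonempty sets and independent variables $\eta_j,\zeta_l$, and define $A_r,B_r$ as in \eqref{e.AB}.

We claim that the $A_rB_r$, $r\in S$, are algebraically independent. Equivalently, the matrix with rows $(\eta_j^rB_r)_{r\in S}$ and $(A_r\zeta_l^r)_{r\in S}$ has rank $n-1$. We prove this for all $n\ge2$ by induction, the case $n=2$ being clear. For $n>2$ we may assume $|J|\ge2$. Choose $j\in J$, divide its row by $\eta_j^{r_0}$, where $r_0=\min S$, and set $\eta_j=0$. That row now has a single nonzero entry, in column $r_0$. The remaining rows have rank $n-2$ on the remaining columns, by induction. This proves the claim.

Let $\deg_J$ be the degree in $t$ after the substitution $x_j=t\eta_j$, $x_l=\zeta_l^{-1}$. Then $q_r$ has leading term $t^rA_rB_r$. By the claim, $\deg_J$ restricts on $\bC[q_r:r\in S]$ to the weighted degree in which $q_r$ has weight $r$. So its restriction to $\bC(q_r:r\in S)$ does not depend on $J$. On the other hand, the invariant $\prod_{i\ne j}(1+x_i/x_j)$ has degree $|J||J'|$. This is $n-1$ when $|J|=1$ and $2n-4$ when $|J|=2$, and these differ for $n\ge4$.
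\end{proof}

\begin{prop}
If $m\ge2$, then no $d=m(n-1)$ observables generate $L^G$.
\end{prop}

\begin{proof}
Suppose that some $d$ observables do generate; they are then algebraically independent. Let $M$ be the compact $d$-dimensional torus of configurations with $|x_{hj}|=1$, modulo translation. The observables define a map $Q\colon M\to\bR^d$. Its Jacobian does not vanish identically, so $Q(M)$ has interior points.

Choose finitely many $G$-invariant Laurent polynomials in the ratios $x_{hi}/x_{hj}$ that separate $G$-orbits. Write them as rational functions of our observables, with a common denominator $\Delta$. Over any point where $\Delta\ne0$, the fibre of $Q$ consists of at most one orbit.

The group $G$ acts diagonally on $M$, which is a product of $m$ tori of dimension $n-1$, and it acts faithfully on each factor. So the set $Z$ of points with nontrivial stabilizer has codimension at least $m\ge2$. Its image $Q(Z)$ is a compact semialgebraic set of dimension at most $d-2$, and hence $U=\bR^d\setminus Q(Z)$ is connected.

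The map $Q^{-1}(U)/G\to U$ is a proper smooth map of $d$-manifolds without boundary. The parity of the number of preimages of a regular value is therefore constant. It is even, because the image is bounded. But by Sard's theorem, $Q(M)\cap U$ contains a regular value at which $\Delta\ne0$, and this value has exactly one preimage.
\end{proof}

\section{Arbitrary sets of observables}\label{sect.any}

In this section $S$ and $\kappa$ satisfy the hypotheses of Theorem~\ref{thm.B}. We first prove an interpolation statement, which contains (H), and then show that every solution of \eqref{e.same} is split and matched.

\subsection*{Interpolation}
Let $W$ be a complex vector space of dimension $d$, with linear maps $\ev_v\colon W\to V_v$ to finite-dimensional spaces, one for each $v\in S$. Call a subset of $S$ \emph{determining} if the corresponding maps have no common nonzero kernel vector.

\begin{lem}\label{lem.interp}
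Suppose $S$ contains $N+d$ disjoint determining subsets. Then for general $z_1,\dots,z_N\in(\bC^*)^m$, the map
\[ W^N\to V:=\bigoplus_{v\in S}V_v,\qquad(w_i)\mapsto\Bigl(\sum_iz_i^v\,\ev_v(w_i)\Bigr)_{v\in S} \]
is injective.
\end{lem}

\begin{proof}
Embed $W$ in $V$ by the maps $\ev_v$, and let $z\in(\bC^*)^m$ act on $V_v$ by the scalar $z^v$. For general $z_1,\dots,z_i$ put $U_i=z_1W+\dots+z_iW$ and $d_i=\dim(W\cap U_i)$. Then $0=d_0\le d_1\le\dots\le d$, and a further general translate of $W$ also meets $U_i$ in dimension $d_i$. We must show that $d_{N-1}=0$. If not, then $d_i=d_{i+1}>0$ for some $i\le N+d-2$.

For this $i$, the space $W\cap U_i$ is unchanged when a general point is added to the list $z_1,\dots,z_i$ and one of the old points is then removed. Repeating this $i$ times, we see that $W'=W\cap U_i$ is independent of the general tuple. Applying this to the tuple $(z^{-1}z_1,\dots,z^{-1}z_i)$ gives $zW'\subset U_i$ for general $z$. Since the characters $z^v$ are distinct, $U_i$ contains
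\[ V'=\bigoplus_{v\in S}\ev_v(W'). \]

For $s\le i$, the space $V'+U_{s-1}$ lies in the sum of the $i$ translates $z_rW$ with $r\le i+1$, $r\ne s$. It therefore meets $z_sW$ in dimension at most $d_i$. Adding the translates one at a time, we get
\[ id\ge\dim U_i\ge\dim V'+i(d-d_i), \]
so $\dim V'\le id_i$. But each determining subset contributes at least $\dim W'=d_i$ to $\dim V'$. Hence $\dim V'\ge(N+d)d_i$, a contradiction.
\end{proof}

\begin{lem}\label{lem.ind}
The following statements hold over any field containing $\bC(\xi)$.

(a) The functions $\xi_i^v$ and $v_h\xi_i^v$ on $S$, for $i<n$ and $1\le h\le m$, are linearly independent. In particular, (H) holds.

(b) Let $w$ be a function on $S$ such that, for every $h$, the function $v_hw(v)$ lies in the span of the functions $v_{h'}\xi_i^v$. Then $w$ is a linear combination of the $\xi_i^v$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem.interp} with $N=n-1$. Its conclusion is the nonvanishing of a minor, so it applies to the points $\xi_i$ over any extension field.

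(a) Let $W$ be the space of affine functions, so that $d=m+1$. Any subset of $S$ with more than $\kappa$ elements contains $m+1$ affinely independent points, and these form a determining set. The bound on $|S|$ lets us remove $n+m^2\ge N+d$ such sets in turn.

(b) This is trivial for $m=1$, so let $m\ge2$. The hypothesis says that
\[ w(v)\,v=\sum_{i<n}\xi_i^v\,M_iv\qquad(v\in S) \]
for some $m\times m$ matrices $M_i$. Let $W$ be the space of $m\times m$ matrices modulo scalars, so that $d=m^2-1$. Put $V_v=\bC^m/\bC v$, and let $\ev_v(M)$ be the class of $Mv$.

Any subset of $S$ with more than $m\kappa$ elements contains a basis of $\bC^m$ together with a vector whose coordinates in that basis are all nonzero. These $m+1$ vectors form a determining set, since a matrix having all of them as eigenvectors is scalar. Again we can remove $n+m^2\ge N+d$ such sets. By Lemma~\ref{lem.interp}, each $M_i$ is scalar, and (b) follows.
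\end{proof}

\subsection*{Proof of Theorem~\ref{thm.B}}
We use the notation of Section~\ref{sect.infinity}. Let $y$ be a solution of \eqref{e.same}.

\begin{lem}\label{lem.split2}
The configuration $y$ is split.
\end{lem}

\begin{proof}
Let $\omega_j$ be the linear form $v\mapsto\deg y_j^v$. On $S^\pm$ put
\[ \gamma_j(v)=\deg(y_j^v/p_v)=\omega_j(v)-\deg p_v . \]
Let $\Phi_j$ be the maximum of $\gamma_j$, and $M_j\subset S^\pm$ the set where it is attained. Let $S_j$ be the set of $v\in S$ such that $v$ or $-v$ lies in $M_j$. We claim that
\begin{equation}\label{e.large}
|S_j|\ge|S|-(n-2).
\end{equation}

Let $g(v)$ be the residue of $t^{-\Phi_j}y_j^v/p_v$, so that $g$ has support $M_j$. On $S$ put $w(v)=u_v(g(v)-g(-v))$. Lemma~\ref{lem.tan}(b), applied to $f(v)=v_ht^{-\Phi_j}y_j^v/p_v$, gives $v_hw\in\cE$ for every $h$. By Lemma~\ref{lem.ind}(b), $w$ is a linear combination of the $\xi_i^v$. If $w\ne0$, then it has at most $n-2$ zeros by (V1), and \eqref{e.large} follows.

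Suppose $w=0$. Then $M_j=-M_j$. For $v\in S\cap M_j$, equation \eqref{e.deg} gives $2\Phi_j=\gamma_j(v)+\gamma_j(-v)=-\ell(v)$, so $|S\cap M_j|\le\kappa$. By the second assertion of Lemma~\ref{lem.tan}(b), the nonzero function $\ell(v)g(v)$ is the restriction of a linear form. It vanishes on $S\setminus M_j$, so $|S\setminus M_j|\le\kappa$. Thus $|S|\le2\kappa$, which is false. This proves \eqref{e.large}.

For any two indices $j,j'$ we now have
\[ |S_j\cap S_{j'}|\ge|S|-2(n-2)>4\kappa . \]
Put $\delta=\omega_j-\omega_{j'}$, and let $v\in S_j\cap S_{j'}$. Either one of $\pm v$ lies in both $M_j$ and $M_{j'}$, or one lies in $M_j$ and the other in $M_{j'}$. By \eqref{e.deg}, $v$ therefore satisfies one of the four equations
\[ \pm\delta(v)=\Phi_j-\Phi_{j'},\qquad\pm\delta(v)-\ell(v)=\Phi_j+\Phi_{j'} . \]
If $\delta\notin\{0,\ell,-\ell\}$, these define four affine hyperplanes, which together contain at most $4\kappa$ points of $S$. Hence $\delta\in\{0,\ell,-\ell\}$ for every pair $j,j'$.

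It follows that the $\omega_j$ take at most two values. They cannot all be equal, since $\deg q_v(y)>0$ for $v\in S$. So they take exactly two values, which differ by $\ell$.
\end{proof}

\begin{lem}\label{lem.match2}
The configuration $y$ is matched.
\end{lem}

\begin{proof}
Assume \eqref{e.generic} and work in $\Omega'$. For $j\in J$ put $w_j(v)=a_j\eta_j^vB_v$ and $\partial_{hj}=\eta_{hj}\,\partial/\partial\eta_{hj}$. Differentiating \eqref{e.AB} gives
\begin{equation}\label{e.deriv}
v_hw_j(v)=\sum_{i<n}c_i\,\partial_{hj}(\xi_i^v)\qquad(v\in S),
\end{equation}
and $\partial_{hj}(\xi_i^v)$ is $\xi_i^v$ times a linear form in $v$. By Lemma~\ref{lem.ind}(b),
\begin{equation}\label{e.w}
w_j(v)=\sum_{i<n}\epsilon_{ij}c_i\xi_i^v
\end{equation}
for some $\epsilon_{ij}\in\Omega'$. Substituting this in \eqref{e.deriv} and using Lemma~\ref{lem.ind}(a), we get
\[ \partial_{hj}(\xi_i^v)=\epsilon_{ij}v_h\xi_i^v . \]
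Now apply $\partial_{1j}$ to \eqref{e.w}. Since $\partial_{1j}w_j=v_1w_j$, the result is
\[ \sum_{i<n}\epsilon_{ij}v_1c_i\xi_i^v=\sum_{i<n}\bigl(\partial_{1j}\epsilon_{ij}+\epsilon_{ij}^2v_1\bigr)c_i\xi_i^v . \]
By Lemma~\ref{lem.ind}(a), $\epsilon_{ij}^2=\epsilon_{ij}$. Also $\sum_jw_j(v)=u_v$, so $\sum_j\epsilon_{ij}=1$. Thus for each $i$ there is one index $j(i)\in J$ with $\epsilon_{i,j(i)}=1$, and the other $\epsilon_{ij}$ are zero.

The same argument applies to $J'$. It gives indices $l(i)\in J'$ such that $\partial'_{hl}=\zeta_{hl}\,\partial/\partial\zeta_{hl}$ sends $\xi_i^v$ to $v_h\xi_i^v$ if $l=l(i)$, and to $0$ otherwise. Apply $\partial'_{hl}$ to \eqref{e.w}, choosing $h$ with $v_h\ne0$, and cancel $v_h$. This yields
\[ a_ja_l(\eta_j\zeta_l)^v=\sum_{i:\ (j(i),l(i))=(j,l)}c_i\xi_i^v\qquad(v\in S). \]
The left side is nonzero, so $i\mapsto(j(i),l(i))$ maps onto $J\times J'$. Since $|J||J'|\ge|J|+|J'|-1=n-1$, this map is a bijection. For corresponding $i$ and $(j,l)$ we therefore have
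\[ (\eta_j\zeta_l/\xi_i)^v=\rho\quad(v\in S),\qquad\text{where }\rho=\frac{c_i}{a_ja_l}>0 . \]

As $S$ lies in no affine hyperplane, there is an integer relation $\sum_{v\in S}\nu_vv=0$ with $\sum\nu_v\ne0$. So $\rho$ is a positive root of unity, that is, $\rho=1$. Finally $S$ generates $\bZ^m$, so $\eta_j\zeta_l=\xi_i$.
\end{proof}

Together with Lemmas~\ref{lem.crit} and~\ref{lem.match}, this proves Theorem~\ref{thm.B}. \qed

\begin{proof}[Proof of Corollary~\ref{cor.C}]
Let $S$ be the set of positive vectors in $R\cB$. For $R\ge1$ we have
\[ |S|=\tfrac12\vol(\cB)R^m+O(R^{m-1}), \]
with an implied constant depending only on $\cB$. A generating set has at least $m(n-1)$ elements, which gives the lower bound.

For the upper bound, note that $S$ lies in a cube of side $O(R)$. Any hyperplane meets the lines in some coordinate direction in at most one point each, so we may take $\kappa=O(R^{m-1})$. For large $R$ the set $S$ contains $e_1,\dots,e_m$. The hypotheses of Theorem~\ref{thm.B} therefore hold once $R\ge(2(m+1)n/\vol\cB)^{1/m}+C$, for a suitable $C$.
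\end{proof}

\end{document}
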